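\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
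\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Easy presentations and moduli of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stack has an easy presentation if it is the quotient of an open subset of a linear representation by a linear algebraic group. We prove that $\Mbar_g$ has an easy presentation if and only if $g=2$. For $g\geq 3$ the obstruction is an explicit cycle of codimension three which is not a characteristic class of any torsor. In particular, the integral Chow ring of $\Mbar_g$ is generated by Chern classes only in genus two. We also treat pointed curves and smooth curves.
\end{abstract}

\maketitle

\section*{Introduction}

Following Di Lorenzo and Vistoli \cite{DLV}, an \emph{easy presentation} of a stack $\X$ is an isomorphism $\X\simeq[U/G]$, where $G$ is a linear algebraic group and $U$ is an invariant open subset of a representation of $G$. Such presentations have been the basic tool for computing integral Chow rings of moduli stacks ever since these rings were defined \cite{EG,Vis,EF,DLFV}. They make $\CH^*(\X)$ a quotient of $\CH^*(BG)$, so that only the relations remain to be found.

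For stable curves of genus at least two this tool has not been available. Larson \cite{Lar} computed $\CH^*(\Mbar_2)$ from a stratification, and found that it is generated by the Chern classes $\lambda_1$, $\lambda_2$ and $\delta_1$. Di Lorenzo and Vistoli recovered his result by embedding $\Mbar_2$ as an open substack of a vector bundle over the stack $\Pcal$ of polarized twisted conics, whose Chow ring they obtained by patching. Patching has since given the integral Chow rings of $\Mbar_{2,1}$ \cite{DLPV} and $\M_3$ \cite{Bis}, and the Chow ring of $\Mbar_3$ with $6$ inverted \cite{Per}.

It is pointed out in \cite{DLV} and \cite{DLPV} that no easy presentation is known for $\Mbar_2$ or $\Mbar_{2,1}$. In large genus there can be none, because $\Mbar_g$ is not unirational. In low genus, as far as we know, neither a construction nor an obstruction has been given. Note that $G$ may be non-reductive, disconnected and of any dimension. Here we settle the question in every genus.

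By a \emph{characteristic class} on $\X$ we mean an element in the image of $\CH^*(BG)\to\CH^*(\X)$, for some torsor on $\X$ under some linear algebraic group $G$. These classes form a subring containing the Chern classes of all vector bundles. If $\X$ has an easy presentation, this subring is all of $\CH^*(\X)$. Our results are the following.

\begin{mainthm}
Let the base field be $\CC$.
\begin{itemize}
\item For $g\geq2$, the stack $\Mbar_g$ has an easy presentation if and only if $g=2$.
\item Suppose that $g\geq4$, or that $(g,n)=(3,0)$. Then the class $\delta_{111}\in\CH^3(\Mbar_{g,n})$ of the locus of curves with three elliptic tails is not a characteristic class. In particular $\CH^*(\Mbar_{g,n})$ is not generated by Chern classes.
\item If a stack has an easy presentation, so does every vector bundle over it. The stacks $\Pcal$, $\Mbar_2$, $\Mbar_{2,1}$, $\M_3$ and $\Mbar_{0,n}$ have easy presentations with $G$ connected.
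\item If $g\geq5$ and $g\neq6,8,10$, then $\M_g$ has no easy presentation with $G$ connected.
\end{itemize}
\end{mainthm}

Thus the shape of Larson's theorem is special to genus two. The failure occurs in the first possible codimension, since $(i-1)!$ times a cycle of codimension $i$ is always a polynomial in Chern classes. For the same reason it cannot be seen after inverting $2$.

We do not compute new presentations of Chow rings, and some cases are left undecided. For $\Mbar_{g,n}$ these lie in an explicit finite list with $1\leq g\leq 3$ and $n\geq1$ (Corollary~\ref{cor:pointed}). For $\M_g$ and connected groups they are $g=4,6,8,10$.

\subsection*{Motivation for the arguments}
A vector bundle on $[U/G]$ need not come from a representation of $G$. This is why the construction of \cite{DLV} seems to go beyond easy presentations. We show that it does come from a representation of a larger, non-reductive group, by an equivariant form of Higman's trick for linearizing polynomial matrices \cite{Hig}. We then present $\Pcal$ by means of the multiplication map in degree two, which is the datum used by Catanese and Pignatelli to describe fibrations of genus two and three \cite{CP}. In genus zero the closest earlier result is due to Doran and Giansiracusa \cite{DG}, who obtained $\Mbar_{0,n}$ from a polynomial action of a solvable group on an affine space.

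The obstructions come from finite groups of automorphisms. Two automorphisms of curves that can be deformed into each other act in the same way on the fibers of any vector bundle. This constrains Chern classes, but need not constrain arbitrary cycles. For classifying spaces of finite groups the phenomenon is known: see \cite{GL}, and the case of $BS_6$ in \cite{Tot}. What we add is a linear form, built from a few stable curves, that vanishes on the characteristic classes of all groups at once and does not vanish on $\delta_{111}$.

\subsection*{Outline of the paper}
In Section~\ref{sec:lin} we prove the result on vector bundles. In Section~\ref{sec:low} we construct the presentations in low genus. In Section~\ref{sec:obs} we prove that $\delta_{111}$ is not a characteristic class. Section~\ref{sec:smooth} deals with smooth curves.

\subsection*{Notation and assumptions}
We work over $\CC$. The non-existence results follow over every field of characteristic zero, since a presentation is defined over a finitely generated subfield. Representations are finite dimensional. A stack is called \emph{easy} if it has an easy presentation; an open substack of an easy stack is easy. The cohomology of $[Y/G]$ is the $G$-equivariant singular cohomology of $Y$.

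\section{Vector bundles over easy stacks}\label{sec:lin}

In this Section we show that a given vector bundle on an easy stack is associated with a representation, after changing the presentation (Theorem~\ref{thm:lin}).

\subsection{Affine actions}
Let $G$ act on an affine space $\A$ by affine transformations, and let $U\subseteq\A$ be open and invariant. We call $\X=[U/G]$ an \emph{affine presentation}. Let $\widehat V$ be the dual of the space of functions of degree at most one on $\A$. The constant function $1$ is an invariant linear form $s$ on $\widehat V$, and $\A$ is the hyperplane $s=1$. The cone $\Gm\cdot U\simeq\Gm\times U$ is open in $\widehat V$, and
\[ \X\simeq[\Gm\cdot U/(\Gm\times G)]. \]
Hence a stack with an affine presentation is easy.

We use the same letter for a representation of $G$ and for the associated bundle on $\X$. A homomorphism $E\to F$ between two such bundles is \emph{polynomial} if it is induced by an equivariant morphism $\A\to\Hom(E,F)$.

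\begin{lm}\label{lm:kernel}
Let $\varphi\colon E\to F$ be polynomial and surjective on $\X$, with kernel $K$. There are an affine presentation $\X\simeq[U'/G']$ and a surjection $G'\to G$ with connected kernel, with the following properties.
\begin{enumerate}
\item Representations of $G$ define the same bundles as before, and polynomial homomorphisms between them remain polynomial.
\item The bundle $K$ is associated with a representation $K_0$ of $G'$.
\item Every polynomial homomorphism $E'\to E$ with image in $K$ induces a polynomial homomorphism $E'\to K_0$.
\end{enumerate}
\end{lm}

\begin{proof}
First we reduce to the case where $\varphi$ has degree at most one. For $m$ large we can write $\varphi(v)e=\Phi(v^{\otimes m}\otimes e)$ for $v\in\A\subset\widehat V$, where $\Phi\colon\widehat V^{\otimes m}\otimes E\to F$ is linear and equivariant. Consider the homomorphism
\[ \bigoplus_{i=0}^m\widehat V^{\otimes i}\otimes E\longrightarrow\Bigl(\bigoplus_{i=1}^m\widehat V^{\otimes i}\otimes E\Bigr)\oplus F \]
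given at the point $v$ by
\[ (e_0,\dots,e_m)\longmapsto\bigl(e_1-v\otimes e_0,\ \dots,\ e_m-v\otimes e_{m-1},\ \Phi(e_m)\bigr). \]
It has degree at most one in $v$ and is surjective on $U$. The polynomial map $e\mapsto(v^{\otimes i}\otimes e)_i$ identifies $K$ with its kernel. So we may replace $\varphi$ by this homomorphism.

Let $K_0$ be a vector space of dimension equal to the rank of $K$, and set
\[ \A'=\A\times\Hom(E,K_0),\qquad G'=\Hom(F,K_0)\rtimes\bigl(G\times\GL(K_0)\bigr). \]
The group $G\times\GL(K_0)$ acts on $\A'$ in the natural way, and we let $u\in\Hom(F,K_0)$ act by
\[ u\cdot(v,\psi)=\bigl(v,\ \psi+u\circ\varphi(v)\bigr). \]
This defines an action of $G'$, which is affine because $\varphi$ has degree at most one.

Let $U'\subseteq\A'$ be the open set where $v\in U$ and $\psi$ restricts to an isomorphism $K_v\simeq K_0$. The extensions of a given isomorphism to $E$ form a torsor under $\Hom(E/K_v,K_0)=\Hom(F,K_0)$. Hence $U'$ is a $\Hom(F,K_0)$-torsor over the frame bundle of $K$ on $U$, and $[U'/G']\simeq[U/G]$. Property (1) is clear. Properties (2) and (3) hold because $\psi\colon E\to K_0$ is polynomial and restricts to an isomorphism on $K$.
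\end{proof}

\subsection{Linearization of a vector bundle}

\begin{thm}\label{thm:lin}
Let $K$ be a vector bundle on an easy stack $\X=[U/G]$. Then $\X$ has an easy presentation in which $K$ is associated with a representation. If $G$ is connected, the new group can be taken to be connected.
\end{thm}

\begin{proof}
View $U\subseteq\A$ as an open subset of $\PP(\widehat V)$, on which $\Ocal(1)$ is equivariantly trivialized by $s$. Extend $K^\vee$ to an equivariant coherent sheaf $\mathcal F$ on $\PP(\widehat V)$ (see \cite{Tho}). For $m$ large, the module $\bigoplus_{j\geq m}H^0(\mathcal F(j))$ over $S=\Sym\widehat V^\vee$ has a finite linear free resolution \cite{EiGo}. Each syzygy module is generated by its piece of lowest degree, so the resolution is canonical. It is therefore equivariant, with terms $S(-m-i)\otimes N_i$ for some representations $N_i$.

Restricting to $U$ and dualizing, we obtain an exact sequence on $\X$
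\[ 0\longrightarrow K\longrightarrow E^0\longrightarrow\cdots\longrightarrow E^r\longrightarrow0 \]
in which the $E^i$ are representations and the maps between them are polynomial. If $r=0$ we are done. Otherwise we apply Lemma~\ref{lm:kernel} to $E^{r-1}\to E^r$, and replace these two terms with $K_0$. This gives a shorter sequence of the same kind for a new affine presentation, and we conclude by induction.
\end{proof}

An \emph{affine bundle} is a torsor under a vector bundle.

\begin{cor}\label{cor:bundles}
Over an easy stack, vector bundles, their projectivizations, $\Gm$-torsors and affine bundles are easy. Connectedness of the group can be preserved.
\end{cor}

\begin{proof}
If $K$ is associated with the representation $K_0$, its total space is $[U\times K_0/G]$. The projectivization is $[U\times(K_0\smallsetminus0)/(G\times\Gm)]$. A $\Gm$-torsor is open in a line bundle, and an affine bundle is open in the projectivization of a vector bundle.
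\end{proof}

\section{Easy presentations in low genus}\label{sec:low}

In this Section we identify $\Pcal$ with an open substack of a stack of $3\times3$ matrices (Proposition~\ref{prop:P}). We then deduce the existence statements of the Main Theorem (Theorem~\ref{thm:low} and Proposition~\ref{prop:zero}). All the groups that appear are connected.

\subsection{Polarized twisted conics}
Recall from \cite[\S1]{DLV} that a twisted conic $\pi\colon C\to S$ is a twisted curve whose geometric fibers are either $\PP^1$, or two lines meeting at a node with stacky structure of index two. A polarization is a line bundle $L$ of degree one, with degree $1/2$ on each component of a singular fiber. Pairs $(C,L)$ form the stack $\Pcal$. We use two results from that paper.
\begin{enumerate}
\item The stack $\Pcal$ has two geometric points up to isomorphism \cite[\S1]{DLV}.
\item Set $N=L\otimes\omega_{C/S}^{-1}$. Then $\Vcal=\pi_*(N^{\otimes2})$ is a vector bundle on $\Pcal$, and $\Mbar_2$ is an open substack of $\Vcal$. The curve attached to a section $\sigma$ is the double cover $z^2=\sigma$ in the total space of $N$ \cite[\S2]{DLV}.
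\end{enumerate}

\begin{df}
Let $\Qcal_r$ be the stack of triples $(\Lambda,W,\mu)$, where $\Lambda$ and $W$ are vector bundles of ranks $r$ and $r(r+1)/2$, and $\mu\colon\Sym^2\Lambda\to W$ is a homomorphism whose kernel at each point is zero or is spanned by a nondegenerate quadric. We attach to $\mu$ the graded algebra
\[ A(\mu)=\Sym(\Lambda\oplus W)\big/\bigl(a-\mu(a) : a\in\Sym^2\Lambda\bigr), \]
with $\Lambda$ in degree one and $W$ in degree two.
\end{df}

The stack $\Qcal_r$ is open in the quotient of a space of matrices by $\GL_r\times\GL_{r(r+1)/2}$, so it is easy. Since $\mu$ has corank at most one, locally on the base we have
\begin{equation}\label{eq:local}
A(\mu)\simeq\Ocal[x_1,\dots,x_r,y]/(ty-q(x)).
\end{equation}
Here $y$ has degree two, and the quadric $q$ is nondegenerate wherever $t=0$.

\begin{prop}\label{prop:P}
We have $\Pcal\simeq\Qcal_2$. In particular $\Pcal$ is easy.
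\end{prop}

\begin{proof}
Given $\mu$, let $\widehat C$ be the complement of the vertex in $\Spec A(\mu)$. Set $C=[\widehat C/\Gm]$ and $L=\Ocal(1)$. Where $t$ is invertible, this is $(\PP^1,\Ocal(1))$. Near a point where $t=0$ we may assume, \'etale locally, that $q=x_1x_2$. Then the loci $x_i\neq0$ in $C$ are affine lines over the base, and the locus $y\neq0$ is the quotient of $\{x_1x_2=t\}$ by $\pm1$. So $C$ is a twisted conic. The components of a singular fiber are weighted projective lines $\PP(1,2)$, hence $L$ is a polarization.

The fibers of \eqref{eq:local} are two-dimensional hypersurface rings. On them we therefore have $\omega\simeq L^{-2}$, and for $m\geq0$ we have $H^0(L^m)=A(\mu)_m$ and $H^1(L^m)=0$. In particular $\mu$ is recovered as the multiplication $\Sym^2\pi_*L\to\pi_*L^2$.

Conversely, let $(C,L)$ be any object of $\Pcal$. By (1), its geometric fibers are of the kind just described. So for $m\geq0$ the sheaves $\pi_*L^m$ are locally free and commute with base change, and multiplication defines an object $\mu$ of $\Qcal_2$. The natural map $A(\mu)\to\bigoplus_m\pi_*L^m$ is an isomorphism, because it is one on the fibers. For the same reason, so is the induced equivariant map from the $\Gm$-torsor of $L$ to $\widehat C$. The two constructions are thus inverse to each other.
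\end{proof}

\subsection{Genus two and three}

\begin{thm}\label{thm:low}
The stacks $\Mbar_2$, $\Mbar_{2,1}$ and $\M_3$ are easy.
\end{thm}

\begin{proof}
For $\Mbar_2$, combine (2) with Proposition~\ref{prop:P} and Corollary~\ref{cor:bundles}.

Let $\mathcal C$ be the universal conic over $\Pcal$. An object of $\mathcal C$ is an object $\mu$ of $\Qcal_2$, together with a line bundle $\ell$ and maps $\xi\colon\Lambda\to\ell$, $\eta\colon W\to\ell^2$ with no common zero, such that $\eta\circ\mu=\xi^2$. This forces $\eta$ to be nowhere zero. The data $(\Lambda,W,\ell,\xi,\eta)$ with $\eta$ nowhere zero form an easy stack, over which the solutions $\mu$ of this equation form an affine bundle. Hence $\mathcal C$ is easy, and so is the total space of $N$.

On the fibers of $\mathcal C\to\Pcal$ the bundle $N^{\otimes2}\simeq L^6$ is globally generated. So the triples $(p,z,\sigma)$ with $p\in\mathcal C$, $z\in N_p$, $\sigma\in\Vcal$ and $\sigma(p)=z^2$ form an affine bundle over the total space of $N$. By (2), the universal curve $\Mbar_{2,1}$ is open in this bundle.

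Finally, consider the bundle of lines in $A(\mu)_4$ over $\Qcal_3$. Each line defines a quotient $R$ of $A(\mu)$. Let $\mathcal Y$ be the open substack where the complement of the vertex in $\Spec R$ is smooth and $\Gm$ acts freely on it. At a point of $\mathcal Y$, the curve $\Proj R$ is a smooth complete intersection of type $(2,4)$ in $\PP(1,1,1,2)$. By adjunction it has genus three and $\Ocal(1)\simeq\omega$, and $R$ is its canonical ring.

Conversely, the canonical ring of a smooth curve of genus three is $\CC[x_1,x_2,x_3]/(f)$ or $\CC[x_1,x_2,x_3,y]/(q,y^2-f)$, with $f$ quartic and $q$ nondegenerate. In both cases it is the quotient of $A(\mu)$ by a unique line in degree four, where $\mu$ is the multiplication map. Arguing as in Proposition~\ref{prop:P}, we identify $\mathcal Y$ with the stack of smooth curves of genus three with a line bundle that is fiberwise isomorphic to $\omega$. This is $\M_3\times B\Gm$. So $\M_3$ is a $\Gm$-torsor over the easy stack $\mathcal Y$.
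\end{proof}

\subsection{Genus zero}

\begin{prop}\label{prop:zero}
The variety $\Mbar_{0,n}$ is easy for all $n\geq3$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the set of proper subsets of $\Omega=\{1,\dots,n-1\}$ with at least two elements. It indexes the boundary divisors $D_I$. A subset of $\mathcal I$ is \emph{nested} if any two of its members are disjoint or comparable. Let $B\subseteq\A^{\mathcal I}$ be the open set of points $x$ such that $\{I: x_I=0\}$ is nested. Set $T=\Gm^{\mathcal I}$ and $m_{ab}=\prod_{I\ni a,b}x_I$.

Consider the trivial bundle on $B$ with coordinates $y_{ab}=-y_{ba}$, for $a\neq b$ in $\Omega$. Let $T$ act on $y_{ab}$ with weight $m_{ab}^{-1}$, and let another $\Gm$ scale the fibers. Over $T\subseteq B$, the condition
\[ m_{ab}\,y_{ab}=z_a-z_b\quad\text{for some } z\in\CC^\Omega \text{ and all } a\neq b \]
defines an invariant subbundle. We claim that it extends to a subbundle $K$ over $B$.

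Let $S$ be a maximal nested set, and let $B_S\subseteq B$ be the locus where $x_I\neq0$ for $I\notin S$. Each $I\in S\cup\{\Omega\}$ is the disjoint union of two sets that are singletons or members of $S$. Choose $a$ in one and $b$ in the other, and put $y_I=y_{ab}$ and $z_I=z_a-z_b$. For arbitrary $a\neq b$, let $I$ be the smallest member of $S\cup\{\Omega\}$ containing both. Then $z_a-z_b$ is $\pm z_I$ plus a combination of the $z_J$ with $J\subsetneq I$, and on $B_S$ the monomial $m_{ab}$ is a unit times $\prod_{J\in S,\,J\supseteq I}x_J$. Hence $y_{ab}$ is a combination of the $y_J$ with coefficients regular on $B_S$. This proves the claim, and shows that the $y_I$ are fiber coordinates on $K$ over $B_S$.

Let $K^0\subseteq K$ be the locus where all $y_{ab}\neq0$. Over $B_S$, the action of $T\times\Gm$ on $K^0$ is free, with slice given by $x_I=1$ for $I\notin S$ and $y_I=1$ for $I\in S\cup\{\Omega\}$. On the slice we have $z_I=\prod_{J\in S,\,J\supseteq I}x_J$. The slice is the open subset of $\A^S$ where the polynomials $(z_a-z_b)/z_I$, with $I$ as above, do not vanish.

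These are the standard charts of $\Mbar_{0,n}$ as the projective wonderful model of the braid arrangement \cite{DCP}. The chart of $S$ is the complement of the $D_I$ with $I\notin S$, and for $I\in S$ the function $x_I$ is an equation of $D_I$. The identifications agree on $\M_{0,n}$, so they glue to an isomorphism $[K^0/(T\times\Gm)]\simeq\Mbar_{0,n}$. Thus $\Mbar_{0,n}$ is open in a vector bundle over the easy stack $[B/(T\times\Gm)]$.
\end{proof}

\section{Curves with three elliptic tails}\label{sec:obs}

This Section contains the obstruction for stable curves (Theorem~\ref{thm:obs}). Until Corollary~\ref{cor:main} we set $\X=\Mbar_{g,n}$, with $g\geq4$ or $(g,n)=(3,0)$. We denote by $\Delta_{111}$ the image of the gluing map
\[ \Mbar_{g-3,n+3}\times(\Mbar_{1,1})^3\longrightarrow\X, \]
with its reduced structure, and by $\delta_{111}$ its class.

\subsection{Characteristic classes of degree six}
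We need three known facts.
\begin{itemize}
\item[(a)] The stack $\X$ is simply connected. Indeed $\pi_1(\M_{g,n})$ is generated by Dehn twists, which are loops around boundary divisors.
\item[(b)] The Brauer group of $\X$ vanishes \cite[Theorem~1.1]{BI}. Hence $H^3(\X,\ZZ)$ is torsion free, and $H^2(\X,\FF)$ is spanned by classes of line bundles.
\item[(c)] The Picard group of $\X$ is generated by $\lambda_1$, the $\psi_i$ and the boundary divisors \cite{AC}.
\end{itemize}
From now on $D\in H^2(\X,\FF)$ and $\alpha\in H^4(\X,\FF)$ denote reductions of integral cohomology classes. We do not assume that $\alpha$ is algebraic.

\begin{prop}\label{prop:six}
For every torsor on $\X$ under a linear algebraic group $G$, the image of $H^6(BG,\FF)\to H^6(\X,\FF)$ lies in the span of the classes $D\alpha$ and $\Sq^2\alpha$.
\end{prop}

\begin{proof}
The statement is topological. By (a), we may reduce the structure group and assume that $G$ is compact and connected. Write $G=(G'\times Z)/F$, with $G'$ simply connected, $Z$ a torus and $F$ finite and central. Embed $F$ in a torus $Z'$ and set $H=(G'\times Z\times Z')/F$. This is a central extension of $G$ by $Z'$, with commutator subgroup $G'$. The obstruction to lifting the torsor to $H$ is pulled back from the torsion group $H^3(BG,\pi_1Z')$, so it vanishes by (b). It is therefore enough to show that $H^6(BH,\FF)$ is spanned by classes of the two stated forms.

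First we claim that $H^6(BG',\FF)=\Sq^2H^4(BG',\FF)$. Since $BG'$ is $3$-connected, the K\"unneth formula reduces us to the case where $G'$ is simple. For $\mathrm{Sp}(r)$ the group $H^6$ is zero. For $\mathrm{SU}(r)$ it is spanned by $c_3=\Sq^2c_2$. For $\mathrm{Spin}(r)$ with $r\geq7$ and for the exceptional groups, we have $\pi_4(G')=\pi_5(G')=0$ (see \cite{Mim}). In these cases $BG'\to K(\ZZ,4)$ is an isomorphism on cohomology up to degree six, and $H^6(K(\ZZ,4),\FF)$ is spanned by $\Sq^2$ of the fundamental class. This proves the claim.

Now consider the fibration $BG'\to BH\to BT$, where $T=H/G'$ is a torus. As $BT$ has no odd cohomology, every class in $H^4(BG',\ZZ)$ extends to $BH$. Also $H^4(BG',\FF)=H^4(BG',\ZZ)/2$, because $\pi_3(G')$ is free. In total degree six, the only terms of the Serre spectral sequence modulo $2$ are
\[ H^6(BT),\qquad H^2(BT)\otimes H^4(BG'),\qquad H^6(BG'). \]
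The first two are accounted for by products of integral classes of degrees two and four. By the claim, the third is accounted for by $\Sq^2$ of integral classes.
\end{proof}

\subsection{Evaluation on involutions}
Let $C$ be a point of $\X$ and let $s\in\Aut(C)$ be an involution. The restriction of $P\in H^k(\X,\FF)$ to $H^*(B\langle s\rangle,\FF)=\FF[x]$ has the form $P(s)x^k$, with $P(s)\in\FF$. This number is multiplicative in $P$. It does not change if we conjugate $s$, or deform the pair $(C,s)$ over a connected base. If $D$ is the class of a line bundle, then $D(s)=1$ exactly when $s$ acts on the fiber by $-1$.

If $s$ and $t$ are distinct commuting involutions, then $H^*(B\langle s,t\rangle,\FF)=\FF[x,y]$, where $x,y$ is the basis dual to $s,t$. For $P\in H^6(\X,\FF)$, let $P(s;t)$ be the coefficient of $x^4y^2$ in the restriction of $P$.

\begin{lm}\label{lm:eval}
Set $b(s,t)=\alpha(s)+\alpha(t)+\alpha(st)$.
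\begin{enumerate}
\item We have $(D\alpha)(s;t)=D(t)\alpha(s)+D(s)b(s,t)$.
\item We have $(\Sq^2\alpha)(s)=0$ and $(\Sq^2\alpha)(s;t)=b(s,t)$.
\item Suppose that $\Aut(C)$ contains $\ZZ/4\times\ZZ/4\times\ZZ/2$, and let $s_1,s_2,s_3$ be the involutions in the three factors. Then
\[ \alpha(s_1s_2s_3)=\sum_{i<j}\alpha(s_is_j)+\sum_i\alpha(s_i). \]
\end{enumerate}
\end{lm}

\begin{proof}
Reductions of integral classes are killed by $\Sq^1$. In degrees two and four, the kernel of $\Sq^1$ on $\FF[x,y]$ consists of the squares. So $D$ and $\alpha$ restrict to
\[ D(s)x^2+D(t)y^2,\qquad \alpha(s)x^4+b(s,t)x^2y^2+\alpha(t)y^4. \]
This gives (1). It also gives (2), since $\Sq^2(x^4)=0$ and $\Sq^2(x^2y^2)=x^4y^2+x^2y^4$.

For (3), recall that the image of $H^*(B\ZZ/4,\FF)\to H^*(B\ZZ/2,\FF)$ is $\FF[x^2]$. So the restriction of $\alpha$ to $\langle s_1,s_2,s_3\rangle$ lies in $\FF[x^2,y^2,z]$. Being homogeneous of degree four, it is a quadratic form in $x^2,y^2,z^2$. Hence $s\mapsto\alpha(s)$ is a quadratic form on $\FF^3$, and every quadratic form satisfies the stated identity.
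\end{proof}

\subsection{The test curves}
By a \emph{tail} we mean a copy of the elliptic curve with an automorphism of order four, attached at its origin to the rest of a curve. The \emph{flip} of a tail acts as $-1$ on it and as the identity elsewhere. We write $f_i$ for the flip of the $i$-th tail.

For $k=1,2,3$, the product of $k$ flips extends to an automorphism of the family over the connected stack $\Mbar_{g-k,n+k}\times(\Mbar_{1,1})^k$. Hence the numbers
\[ d=D(f_1),\qquad a_k=\alpha(f_1\cdots f_k) \]
depend neither on the curve nor on the choice of tails.

In the following list, a \emph{body} is a smooth connected curve carrying all the $n$ markings. Each involution $t_i$ is the identity on the components where no action is specified.
\begin{itemize}
\item The curve $C_0$ is a body of genus $g-3$ with three tails.
\item The curve $C_1$ is a body of genus $g-2$ with two tails, and $t_1=f_1$.
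\end{itemize}
If $(g,n)=(3,0)$ we use one more curve.
\begin{itemize}
\item The curve $C_2$ is an elliptic curve with two tails, attached at distinct points $p$ and $-p$. The involution $t_2$ acts on it as $-1$ and exchanges the tails.
\end{itemize}
If $g\geq4$ we use three more curves instead.
\begin{itemize}
\item The curve $C_2$ is a copy of $\PP^1$ with two tails attached at $\pm1$ and a body of genus $g-2$ attached at $\infty$. The involution $t_2$ acts on $\PP^1$ by $z\mapsto-z$ and exchanges the tails.
\item The curve $C_3$ is a body of genus $g-4$ with two tails, to which a smooth curve of genus two is attached at a Weierstrass point. On this last component $t_3$ is the hyperelliptic involution.
\item The curve $C_4$ is a body of genus $g-4$ with two tails, to which an elliptic curve is attached at two of its $2$-torsion points. On this last component $t_4$ acts as $-1$.
\end{itemize}
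All these curves are stable of genus $g$, and $t_i$ commutes with $f_1f_2$.

\begin{df}
For $P\in H^6(\X,\FF)$ we set
\[ \Theta(P)=P(f_1f_2f_3)+P(f_1)+\sum_{i\geq1}P(f_1f_2\,;t_i)\in\FF. \]
The first two terms are computed on $C_0$, and the $i$-th term of the sum on $C_i$.
\end{df}

\begin{lm}\label{lm:signs}
For every $D$ we have $\sum_{i\geq2}D(t_i)=0$.
\end{lm}

\begin{proof}
By (b) and (c) it suffices to consider $\lambda_1$, the $\psi_j$ and the boundary divisors. The $t_i$ are the identity near the markings, so they act trivially on the $\psi_j$. A local equation of a boundary divisor is the product of the smoothing parameters of the nodes of that type. An involution that exchanges two nodes preserves the product of their parameters. An involution acting by $-1$ on one branch of a node, and trivially on the other, changes the sign of its parameter. Exchanging two tails contributes $-1$ to the determinant on $H^0(\omega)$.

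If $(g,n)=(3,0)$, then $t_2$ exchanges the only two nodes. Its determinant on $H^0(\omega)$ is $(-1)(-1)=1$. So $D(t_2)=0$ for all $D$.

Suppose that $g\geq4$. Let $\delta_2$ be the divisor of curves with a node that cuts off an unmarked subcurve of genus two. We find the following values.
\[
\begin{array}{c|ccc}
 & t_2 & t_3 & t_4\\ \hline
\lambda_1 & 1 & 0 & 1\\
\delta_2 & 1 & 1 & 0
\end{array}
\]
All other boundary divisors have value zero; note that $t_4$ changes the sign of the parameters of \emph{two} nonseparating nodes. Each row sums to zero.
\end{proof}

\begin{prop}\label{prop:theta}
We have $\Theta(D\alpha)=0$ and $\Theta(\Sq^2\alpha)=0$ for all $D$ and $\alpha$. On the other hand, $\Theta(\delta_{111})=1$.
\end{prop}

\begin{proof}
Lemma~\ref{lm:eval}(3), applied to the three flips of $C_0$, gives $a_3=a_1+a_2$. We also have $D(f_1f_2)=0$ and $D(f_1f_2f_3)=D(t_1)=d$. By Lemmas~\ref{lm:eval}(1) and~\ref{lm:signs},
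\[ \Theta(D\alpha)=da_3+da_1+a_2\sum_{i\geq1}D(t_i)=d(a_3+a_1+a_2)=0. \]

By Lemma~\ref{lm:eval}(2) we have $\Theta(\Sq^2\alpha)=\sum_{i\geq1}b_i$, where
\[ b_i=a_2+\alpha(t_i)+\alpha(f_1f_2t_i). \]
For $i=1$ we get $b_1=a_2+a_1+a_1=a_2$. Since $t_2$ exchanges the tails, the involution $f_1f_2t_2=f_1t_2f_1$ is conjugate to $t_2$, so $b_2=a_2$. For $i=3,4$, Lemma~\ref{lm:eval}(3) applies to $f_1,f_2,t_i$ and gives $b_i=\alpha(f_1t_i)+\alpha(f_2t_i)$. The pairs $(C_i,f_1t_i)$ and $(C_i,f_2t_i)$ are deformations of each other: they differ only by the order of two attaching points on the body, and moduli spaces of pointed curves are connected. So $b_3=b_4=0$. In all cases $\Theta(\Sq^2\alpha)=a_2+a_2=0$.

It remains to compute $\Theta(\delta_{111})$. Every curve in $\Delta_{111}$ has at least three nodes that cut off an unmarked subcurve of genus one. For $i\geq1$ the curve $C_i$ has only two, so $\delta_{111}$ restricts to zero on $B\Aut(C_i)$.

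The curve $C_0$ has exactly three nodes. Near it, $\Delta_{111}$ is smooth and is cut out by the three smoothing parameters. The flip $f_j$ changes the sign of the $j$-th parameter and fixes the other two. By the self-intersection formula, $\delta_{111}$ restricts to $x^2y^2z^2$ on $\langle f_1,f_2,f_3\rangle$. Thus $\delta_{111}(f_1f_2f_3)=1$ and $\delta_{111}(f_1)=0$, and $\Theta(\delta_{111})=1$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:obs}
Suppose that $g\geq4$ or $(g,n)=(3,0)$. Then $\delta_{111}\in\CH^3(\Mbar_{g,n})$ is not a characteristic class, even modulo $2$. In particular, $\CH^*(\Mbar_{g,n})$ is not generated by Chern classes, and $\Mbar_{g,n}$ is not easy.
\end{thm}

\begin{proof}
The cycle class map commutes with pullbacks. By Propositions~\ref{prop:six} and~\ref{prop:theta}, the linear form $\Theta$ vanishes on all characteristic classes of codimension three, but not on $\delta_{111}$. For an easy presentation $[U/G]$, the map $\CH^*(BG)\to\CH^*([U/G])$ is surjective by homotopy invariance and excision \cite{EG}.
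\end{proof}

Together with Theorem~\ref{thm:low} and Larson's theorem, this gives the following.

\begin{cor}\label{cor:main}
For $g\geq2$ the following are equivalent: the stack $\Mbar_g$ is easy; the ring $\CH^*(\Mbar_g)$ is generated by Chern classes; $g=2$.
\end{cor}

\begin{cor}\label{cor:pointed}
If $g\geq1$ and $\Mbar_{g,n}$ is easy, then either $g=1$ and $n\leq10$, or $g=2$ and $n\leq9$, or $g=3$ and $1\leq n\leq9$.
\end{cor}

\begin{proof}
Restriction to an open subset of a smooth variety is surjective on the weight $k$ part of $H^k$ \cite[Corollaire~3.2.17]{Del}. By approximation, the same holds equivariantly. The rational cohomology of $\Mbar_{g,n}$ is pure, so for an easy presentation it is a quotient of $H^*(BG,\QQ)$. It then vanishes in odd degrees.

The discriminant cusp form gives a nonzero class $\omega\in H^{11}(\Mbar_{1,11},\CC)$, which vanishes on the boundary strata. For $g\geq2$, push $\omega\otimes1$ forward along $\Mbar_{1,11}\times\Mbar_{g-1,1}\to\Mbar_{g,10}$. The pullback of the resulting class has the nonzero K\"unneth component $-\omega\otimes\psi$, so $H^{13}(\Mbar_{g,10},\CC)\neq0$. Forgetful maps induce injections in cohomology. This excludes $n\geq11$ for $g=1$ and $n\geq10$ for $g\geq2$. Theorem~\ref{thm:obs} does the rest.
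\end{proof}

\section{Smooth curves}\label{sec:smooth}

The cycle $\delta_{111}$ is supported on the boundary, so for $\M_g$ we need another argument. In this Section we compare actions of a finite group that agree on each cyclic subgroup, and prove the following.

\begin{thm}\label{thm:smooth}
If $g\geq5$ and $g\neq6,8,10$, then $\M_g$ has no easy presentation with $G$ connected.
\end{thm}

\subsection{Group actions and homomorphisms}
Suppose that $\M_g=[U/G]$, with $U$ open in the representation $V$. An action of a finite group $A$ on a curve of genus $g$ is given by a homomorphism $\rho\colon A\to G$ and a point of the fixed locus $U^\rho$. Call two actions \emph{equivalent} if they lie in a family over a connected base. By Teichm\"uller theory, this is the same as being conjugate by an orientation preserving homeomorphism.

\begin{lm}\label{lm:conj}
Two actions of $A$ are equivalent if and only if their homomorphisms are conjugate in $G$.
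\end{lm}

\begin{proof}
The orbits of $G$ on $\Hom(A,G)$ are open, because $H^1(A,\operatorname{Lie}G)=0$. So the conjugacy class of $\rho$ is constant in connected families. Conversely, $U^\rho$ is open in the vector space $V^\rho$, hence connected.
\end{proof}

\begin{lm}\label{lm:dihedral}
Suppose that $G$ is connected and $g\geq5$. Let $A$ be a dihedral group of order $2m\geq4$. Two actions of $A$ that are equivalent on every cyclic subgroup are equivalent.
\end{lm}

\begin{proof}
First we show that $\pi_1(G)$ is torsion free. Let $p$ be a prime and $\beta\in H^2([V/G],\ZZ/p)$. The Brauer group of $\M_g$ vanishes \cite{FP}, so $\beta$ restricts on $\M_g$ to the class of a line bundle. This line bundle extends to $[V/G]$. The difference between $\beta$ and its class is supported on $V\smallsetminus U$, so it is a combination of divisor classes. Hence every element of $H^2(BG,\ZZ/p)=\Hom(\pi_1G,\ZZ/p)$ lifts to $\Hom(\pi_1G,\ZZ)$, as required.

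It follows that a maximal compact subgroup $K\subseteq G$ has simply connected commutator subgroup $K'$. We may assume that the two homomorphisms $\rho,\rho'$ take values in $K$. Write
\[ A=\langle a,b,c\mid a^2=b^2=c^m=abc=1\rangle. \]
For $w=a,b,c$, the elements $\rho(w)$ and $\rho'(w)$ are conjugate in $G$ by Lemma~\ref{lm:conj}. So they lie in the same conjugacy class $O_w$ of $K$. Let $Y$ be the set of triples in $O_a\times O_b\times O_c$ with product $1$. It is a subset of $\Hom(A,K)$ containing $\rho$ and $\rho'$.

Each $O_w$ is a central translate of a conjugacy class of $K'$. For a compact simply connected group, the multiplication map on a product of conjugacy classes has connected fibers: it is a group valued moment map, and \cite[Theorem~7.2]{AMM} applies. So $Y$ is connected. Since the orbits in $\Hom(A,G)$ are open, $\rho$ and $\rho'$ are conjugate. We conclude by Lemma~\ref{lm:conj}.
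\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
For odd $g$ we contradict Lemma~\ref{lm:dihedral}. We use Nielsen's theorem that an action of a cyclic group on a surface of given genus is determined, up to equivalence, by its local data at the points with nontrivial stabilizer \cite{Nie}. The invariants that distinguish our dihedral actions are those of \cite{CLP}.

Suppose that $g=4h-3$ with $h\geq2$, and take $A=(\ZZ/2)^2$. A free action of $A$ is given by two independent classes $u,v\in H^1(\Sigma,\FF)$ on a curve $\Sigma$ of genus $h$. The product $uv\in\FF$ is an invariant of the action, and both values occur. On the other hand, all free involutions are equivalent.

Suppose that $g=2m-1$ with $m\geq4$ even. Let $A$ be dihedral of order $2m$, generated by a rotation $r$ and a reflection $s$. Consider the two $A$-covers of a torus, branched at two points, whose monodromies along a symplectic basis and around the branch points are
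\[ (s,\,1;\ r,\,r^{-1})\qquad\text{and}\qquad(s,\,r^{m/2};\ r,\,r^{-1}). \]
Both have genus $g$. In both the reflections act freely, and the only points with nontrivial stabilizer are four fixed points of $r$. The rotation angle is $2\pi/m$ at two of them and $-2\pi/m$ at the other two. So the two actions are equivalent on every cyclic subgroup.

Let $\widetilde A\to A$ be the dihedral double cover, with generators $\tilde r,\tilde s$. The first monodromy lifts to $\widetilde A$ with both local monodromies conjugate to $\tilde r$. In such a lift of the second, the local monodromies would be $\tilde r$ and $\tilde r^{-1}$. This is impossible, because $[\tilde s,\tilde r^{m/2}]=\tilde r^{m}\neq1$. So the two actions are not equivalent. This covers all odd $g\geq5$.

Finally suppose that $g\geq12$ is even, and set $m=g-1$. Let $E$ be an elliptic curve with a point of order $m$, and let $E'$ be the quotient by that point. Choose a double cover $C'\to E'$ branched at two points. Then $C=C'\times_{E'}E$ has genus $g$ and carries an action of $\ZZ/2\times\ZZ/m$. This construction can be made over a connected base along which $E$ varies. By Lemma~\ref{lm:conj}, all the resulting actions occur in the family over a single $U^\rho$.

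The quotient of that family by $\ZZ/2$ is a family of curves of genus one with a free action of $\ZZ/m$. Taking Jacobians, we get a nonconstant morphism from the rational variety $U^\rho$ to the modular curve $X_1(m)$. But $X_1(m)$ has positive genus for odd $m\geq11$. This contradiction finishes the proof. \qed

\begin{rmk}
In genus five the obstruction is again visible in $\CH^3$. Consider the two free actions of $(\ZZ/2)^2$ above, with $h=2$. They have the same character on the fibers of any vector bundle, so they do not distinguish polynomials in Chern classes. The cover is hyperelliptic exactly when $uv=1$. In that case all equivariant deformations are hyperelliptic, so the normal space to the hyperelliptic locus $\mathcal H_5$ is a sum of three nontrivial characters. Hence $[\mathcal H_5]$ restricts to a nonzero class for one action and to zero for the other. Thus $\CH^*(\M_5)$ is not generated by Chern classes, in contrast with $\CH^*(\M_2)$ and $\CH^*(\M_3)$ \cite{Vis,Bis}.
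\end{rmk}

\end{document}
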